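\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Affine symmetry and complete scattering]{Affine symmetry and complete scattering\\ in soliton cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

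\begin{abstract}
We study the cellular automaton built on the crystal $B^{r,1}$, for every affine Lie algebra and every node $r$ except the last node of $A^{(2)}_{2n}$. Its states form a crystal for a smaller affine algebra, and the time evolutions are automorphisms of this crystal. Every connected component contains a state of the Takahashi--Satsuma box-ball system. We deduce that all states, bound states included, are parametrized by solitons, that the solitons are labeled by Kirillov--Reshetikhin crystals of the smaller algebra, and that the scattering map is a product of its combinatorial $R$'s.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The box-ball system \cite{TS} is the simplest of the cellular automata attached to crystals of quantum affine algebras \cite{HKT1,FOY}. For the crystal $B^{1,1}$ of a nonexceptional algebra $\g_n$, Hatayama, Kuniba, Okado, Takagi and Yamada \cite{HKOTY} proved that solitons of different lengths scatter by the combinatorial $R$ of $\g_{n-1}$. They observed that solitons of the same length can form bound states, and left these for later study.

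The scattering rule was then found for $B^{r,1}$ of type $A^{(1)}_n$ \cite{Y1}, for $B^{n,1}$ and $B^{2,1}$ of type $D^{(1)}_n$ \cite{bM,MW}, and for one node each of $D^{(3)}_4$ and $G^{(1)}_2$ \cite{Y2,MOW}. The most general result known to us is that of Liu and Scrimshaw \cite{LS}. They formulate the rule for all types and nodes as a conjecture, and treat the nodes that are adjacent to $0$ or conjugate to $0$ under a diagram automorphism. Their method rests on properties of the rigged configuration bijection, which are established for nonexceptional types \cite{OSS}. For $B^{1,1}$ of type $A^{(1)}_n$, all states can be built from scattering data in affine crystals \cite{KOSTY,Sa}. Analogues for the other nonexceptional types are conjectured in \cite{KOSTY}.

Our main result is {\sc Theorem} \ref{th:main}. It covers all affine types and all nodes, apart from $r=n$ in $A^{(2)}_{2n}$, and it applies to all states. In particular it classifies the bound states and determines their collisions. The proof is independent of the type. It uses neither rigged configurations nor the Kirillov--Reshetikhin (KR) crystals $B^{r,k}$ with $k>1$, whose existence is not known in general. {\sc Theorem} \ref{th:KR} identifies the crystals that label the solitons.

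\subsection{\mathversion{bold}$A^{(1)}_n$ case}

Take $r=1$, so that a state is a word in $1,\dots,n+1$ with almost all letters equal to $1$. The operators $e_2,\dots,e_n$ act on states and commute with the time evolution. The operators $e_0$ and $e_1$ do not act in the same way, since the letter $1$ lies on a $0$-arrow and on a $1$-arrow.

The Weyl group operator $S_1$, however, turns the background of $1$'s into a background of $2$'s, and $e_0$ ignores the letter $2$. Hence $e'_0=S_1e_0S_1$ acts on states. For $n=2$, for instance,
\[
\cdots1113221\cdots\ \overset{S_1}{\mapsto}\ \cdots2113222\cdots\ \overset{e_0}{\mapsto}\ \cdots2133222\cdots\ \overset{S_1}{\mapsto}\ \cdots1133211\cdots .
\]
The soliton $322$ has become $332$ and has moved one cell to the left. This is a $0$-arrow of an affinized $A^{(1)}_1$-crystal. Since $e'_0$ also commutes with the time evolution, the scattering map is an isomorphism of \emph{affine} crystals. It must therefore be the combinatorial $R$, with the phase shift given by the energy function.

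Several ingredients have precedents. For $r=1$ in nonexceptional types, the use of Weyl group operators to change the background, and the expression of the time evolution as a translation, are due to \cite{HKT2,KTT}. Reducing a collision to the one-colour case is the strategy of \cite{HKOTY}, where the tool is an operator $T_\natural$; Takagi \cite{Ta} applied it to all states in type $A$. Affine crystal symmetries were used to linearize the skew RSK dynamics in \cite{IMS}, and to project its column version onto the box-ball system in \cite{IMSS}.

\subsection{Plan of the paper}

Section \ref{sec:sca} sets up the automata and their symmetry and states the theorems. Section \ref{sec:proof} proves {\sc Theorem} \ref{th:main} without using {\sc Theorem} \ref{th:KR}, which is proved in Section \ref{sec:KR}. Sections \ref{sec:ex} and \ref{sec:disc} contain examples and remarks. The facts that we quote about crystals and about the box-ball system are collected in Appendices \ref{app:cr} and \ref{app:bbs}.

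\section{Soliton cellular automata}\label{sec:sca}

\subsection{States and time evolutions}

Let $\g$ be an affine Lie algebra with nodes $0,\dots,n$ numbered as in \cite{Kac}. Fix $r\neq0$, with $r\ne n$ if $\g=A^{(2)}_{2n}$. Put $V=\bigoplus_{i\ge1}\R\alpha_i$. Modulo $\delta$, the Weyl group $W$ acts on $V$ through the finite Weyl group $W_0$. Let $\la\in V$ be the $r$-th fundamental weight, and let $\omega\in V^*$ read off the coefficient of $\alpha_r$.

We regard a real root $\beta=\bar\beta+k\delta$, $\bar\beta\in V$, as the function $\xi\mapsto\xi(\bar\beta)+k$ on $V^*$. Its zero set is a \emph{wall}. The walls cut $V^*$ into the alcoves
\[
A_w=\{\xi\mid (w^{-1}\alpha_i)(\xi)>0\text{ for }0\le i\le n\},\qquad w\in W .
\]
Let $d>0$ be minimal such that $d\delta-\alpha_r$ is a root. The list of real roots \cite[Proposition 6.3]{Kac} gives the following facts. The numbers $\omega(\bar\beta)$ are integers. The walls parallel to $\alpha_r=0$ are $\alpha_r\in d\Z$. Translation by $d\omega$ permutes the real roots. Finally, $W\la\subset W_0\la+d\Z\delta$.

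We realize $B=B^{r,1}$ by Lakshmibai--Seshadri (LS) paths modulo $\delta$, and record a path by its derivative. For $\mu\in W_0\la$, let $\cP_\mu$ be the set of step functions $p:\R\to W_0\la$ that restrict to an element of $B$ on each cell $[j,j+1)$ and have bounded \emph{support} $\{p\ne\mu\}$. A \emph{state} is an element of $\cP=\cP_\la$. We write $z$ for the shift by one cell to the right, and for a state $p$ we put
\[
\rho_p(x)=\int_{-\infty}^x(\la-p(y))\,dy,\qquad \wt p=-\rho_p(\infty),\qquad |p|=\omega(\rho_p(\infty)).
\]
We call $|p|$ the \emph{mass}. Since $\omega(\la-\nu)\ge1$ for $\nu\in W_0\la\setminus\{\la\}$, the support has measure at most $|p|$. If the support of $p$ lies well to the left of that of $q$, their juxtaposition is denoted by $p\vee q$.

On a large window with integer ends, $p\in\cP_\mu$ is an element of a tensor power of $B$. There $\ve_i(p)=0$ if $\pr{h_i}{\mu}>0$, and $\varphi_i(p)=0$ if $\pr{h_i}{\mu}<0$. By \eqref{eq:root}, the Weyl group operator $S_i$ does not depend on the window and maps $\cP_\mu$ to $\cP_{s_i\mu}$. Thus $W$ acts on $\bigsqcup_\mu\cP_\mu$. If $\pr{h_i}{\mu}=0$, then $e_i$ and $f_i$ act on $\cP_\mu$ as well.

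For a state $p$ and an alcove $A=A_w$, define
\[
p_A(x)=w^{-1}\bigl((S_wp)(x)\bigr),\qquad Tp=p_{A_1+d\omega}.
\]
If $A_1+d\omega=A_w$, then $w$ permutes $\bar\alpha_0,\dots,\bar\alpha_n$. It therefore preserves $B$, which is generated by any of its straight paths. So $Tp$ is a state. We call $T=T_\infty$ the \emph{time evolution}.

A \emph{carrier of capacity $k$} is a finite regular crystal $B_k$, with an isomorphism $B_k\ot B\simeq B\ot B_k$, that has two further properties. Its weights lie in the convex hull of $W_0k\la$, and the elements with weight on the edge $[k\la,ks_r\la]$ form a single $r$-string of length $k$. The KR crystal $B^{r,k}$, which exists in all nonexceptional types \cite{OS}, is the standard example. Let $v_{k\mu}\in B_k$ be the element of weight $k\mu$. We write $T_kp=p'$ if
\begin{equation}\label{eq:Tk}
v_{k\la}\ot p\simeq p'\ot v_{k\la}
\end{equation}
on all large windows. Statements about $T_k$ with $k<\infty$ refer to any available carrier. We shall see that $T_kp$ is always defined and equals $Tp$ for $k\ge|p|$. Thus $T$ agrees with the time evolution of \cite{HKOTY,LS}.

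\subsection{Affine symmetry}

Let $J=\{1,\dots,n\}\setminus\{r\}$, with connected components $J_c$. The real roots orthogonal to $\la$ form one affine root system for each $c$. Its simple roots are the $\alpha_j$ with $j\in J_c$ and one further root $\alpha_{0,c}$. Let $\g_c$ be the corresponding affine algebra and put $\g'=\prod_c\g_c$. Let $\Pi$ be the set of simple roots of $\g'$, let $W'\subset W$ be the group generated by their reflections, and let $C\supset A_1$ be the chamber on which they are positive. For $\beta\in\Pi$ define $\kappa_\beta$ by $\beta=\bar\beta+\kappa_\beta d\delta$, and put $\kappa_c=\kappa_{\alpha_{0,c}}$.

Given $\beta\in\Pi$, choose an alcove $A_w\subset C$ with a facet on $\beta=0$. Then $w\beta=\alpha_i$ for some $i$, and we define operators on states by
\[
e_\beta=S_w^{-1}e_iS_w,\qquad f_\beta=S_w^{-1}f_iS_w .
\]
They change the weight by $\pm\bar\beta$, so they preserve the mass. The associated reflection $S_\beta$ is the operator $S_{s_\beta}$.

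\begin{proposition}\label{pr:sym}
The operators $e_\beta,f_\beta$ do not depend on the choice of $A_w$. They make $\cP$ a regular $\g'$-crystal and commute with $z$ and $T$. They preserve the domain of $T_k$ and commute with $T_k$.
\end{proposition}

\begin{proof}
The facet of $C$ on $\beta=0$ is convex. By following a generic segment in it, we need only compare two choices $A_w,A_{w'}$ that share a face of codimension two lying on no other wall of $\g'$. Let this face be cut out by $w^{-1}\alpha_i=\beta$ and $w^{-1}\alpha_k$. Then $w'=vw$ with $v\in\langle s_i,s_k\rangle$ and $v\alpha_i=\alpha_{i'}$, $i'\in\{i,k\}$.

Suppose $\pr{h_k}{w\la}>0$; the negative case is symmetric. On a large window, $\ve_k$ vanishes on the whole $i$-string of $S_wp$. The top of this string is therefore the highest element of an irreducible $\{i,k\}$-crystal $B(\nu)$, and the string consists of all elements of $B(\nu)$ with weight in $\nu+\Z\alpha_i$. The operator $S_v$ maps it onto the set of elements with weight in $v\nu+\Z\alpha_{i'}$. These have distinct weights, so they form one $i'$-string. Hence $S_ve_i=e_{i'}S_v$ and $S_vf_i=f_{i'}S_v$ on the string, which proves independence.

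A subset of $\Pi$ of finite type defines a face of $C$. A generic point of that face lies only on walls of roots in the span of the subset. The alcove of $C$ at this point thus has a facet on the wall of every member of the subset. A single $S_w$ then conjugates all the corresponding operators to ordinary Kashiwara operators. This proves regularity.

In terms of $p_A$, both the crossing of a wall $\beta=0$ of $A$ and the operators $e_\beta,f_\beta$ are given by formulas involving only $\bar\beta$. Hence $(Tp)_A=p_{A+d\omega}$ for all $A$, and $T$ is invertible. Translation by $d\omega$ fixes each $\beta\in\Pi$, so independence of the alcove shows that $T$ commutes with $e_\beta,f_\beta$. Commutation with $z$ is clear.

Finally, suppose $v_{k\mu}\ot p\simeq p'\ot v_{k\mu}$ with $p,p'\in\cP_\mu$. If $\pr{h_i}{\mu}=0$, then $e_i,f_i$ kill $v_{k\mu}$ and act only on $p$ and $p'$. Otherwise all the factors have $\ve_i=0$, or all have $\varphi_i=0$, so $S_i$ acts factor by factor. The relation is preserved in both cases. Therefore $e_\beta$ and $f_\beta$ preserve \eqref{eq:Tk}.
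\end{proof}

\subsection{Solitons}

A \emph{soliton of length} $l\ge1$ is a state $p$ with $|p|=l$ and $Tp=z^lp$. Its \emph{position} $x(p)$ is the left end of its support. By {\sc Proposition} \ref{pr:sym}, the set $\Sigma_l$ of these solitons and its quotient $\cS_l$ by shifts are $\g'$-crystals.

We write $b[x]$ for the soliton with class $b\in\cS_l$ and position $x$. Here $x$ ranges over a coset of $\Z$ determined by $b$. Let $u_l\in\cS_l$ be the class of a \emph{block}, that is, of $l$ consecutive cells with value $s_r\la$.

\begin{theorem}\label{th:KR}
The crystal $\cS_l$ is a direct product of $\g_c$-crystals $\cS_{l,c}$. Let $j\in J_c$ be the neighbour of $r$, and put $t=\pr{h_j}{\alpha_r}\pr{h_r}{\alpha_j}$. In terms of the KR crystals of $\g_c$,
\[
\cS_{l,c}\simeq
\begin{cases}
B^{j,tl}&\text{if $\g$ is untwisted and }|\alpha_r|>|\alpha_j|,\\
\bigotimes_{k=0}^{t-1}B^{j,\lfloor (l+k)/t\rfloor}&\text{if $\g$ is untwisted and }|\alpha_r|<|\alpha_j|,\\
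(B^{j,l})^{\ot t}&\text{if $\g$ is twisted and }|\alpha_r|>|\alpha_j|,\\
B^{j,l}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{Scattering of solitons}

Let $b_1\ot b_2\mapsto b_2'\ot b_1'$ be the combinatorial $R$, the unique $\g'$-isomorphism $\cS_l\ot\cS_k\to\cS_k\ot\cS_l$. Let $H_c$ be its energy function for $\g_c$, normalized by $H_c(u_l\ot u_k)=0$. The existence of $R$ and $H_c$ also follows from Section \ref{sec:proof}. Put
\begin{equation}\label{eq:Delta}
\Delta(b_1\ot b_2)=2\min(l,k)+\sum_c\kappa_cH_c(b_1\ot b_2).
\end{equation}
For $l>k$, with $\Delta=\Delta(b_1\ot b_2)$, define
\begin{equation}\label{eq:R}
\cR\bigl(b_1[x_1]\ot b_2[x_2]\bigr)=b_2'[x_2-\Delta]\ot b_1'[x_1+\Delta].
\end{equation}

Consider the elements $\bs=b_1[x_1]\ot\dots\ot b_m[x_m]$ of $\Sigma_{l_1}\ot\dots\ot\Sigma_{l_m}$, $m\ge0$, that satisfy
\begin{equation}\label{eq:adm}
x_{i+1}-x_i\ge\Delta(b_i\ot b_{i+1})\qquad\text{whenever }l_i=l_{i+1}.
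\end{equation}
Those with $l_1\ge\dots\ge l_m$ form the set $\cD_-$ of \emph{incoming data}. Those with $l_1\le\dots\le l_m$ form the set $\cD_+$ of \emph{outgoing data}.

\begin{theorem}\label{th:main}
There are isomorphisms of $\g'$-crystals $\Psi_\pm:\cD_\pm\to\cP$ onto the set of all states, with the following properties.
\begin{enumerate}
\item For $k\le\infty$, the map $T_k$ is defined on all states and acts on the data by $x_i\mapsto x_i+\min(k,l_i)$.
\item $\Psi_\pm$ is the identity on a single soliton. Cut $\bs$ into consecutive segments $\bs_1,\dots,\bs_a$, each made of solitons of one length. If $x_{i+1}-x_i$ exceeds, at every cut, a constant depending only on the lengths, then
\[
\Psi_\pm(\bs)=\Psi_\pm(\bs_1)\vee\dots\vee\Psi_\pm(\bs_a).
\]
\item The scattering map $\Psi_+^{-1}\Psi_-$ is obtained by applying $\cR$ to adjacent factors with $l_i>l_{i+1}$, in any order, until the lengths are weakly increasing.
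\end{enumerate}
\end{theorem}

When all lengths equal $l$, the maps $\Psi_+$ and $\Psi_-$ agree, and we call $\Psi_\pm(\bs)$ a \emph{bound state} of velocity $l$. Its constituents may be far apart, but they may also overlap, since $\Delta$ can be smaller than $l$ and even negative.

\begin{corollary}
The states with $Tp=z^lp$ are exactly the bound states of velocity $l$, and they are classified by \eqref{eq:adm}. For any state $p$ and $|t|$ large, $T^tp$ is a juxtaposition of bound states of distinct velocities. The constituents for $t\ll0$ and for $t\gg0$ are related by a product of the two-body maps \eqref{eq:R}.
\end{corollary}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Preliminaries}

Fix a state $p$ and write $\rho_A$ for $\rho_{p_A}$. The Weyl group operators reflect weights, so $\rho_A(\infty)$ does not depend on $A$.

\begin{lemma}\label{lem:wall}
Let $A,A'$ be adjacent alcoves. Let $\beta$ be the root of their common wall that is positive on $A$, and suppose that $\alpha=-\bar\beta$ is positive. Assume either that $\pr{\alpha^\vee}{\la}>0$, or that $p$ is extremal in the $\g'$-crystal $\cP$ and $\wt p$ is $J$-dominant. Then
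\begin{equation}\label{eq:wall}
\rho_{A'}(x)=\rho_A(x)-\Bigl(\max_{y\le x}g(y)-g(x)\Bigr)\alpha,\qquad g(y)=\pr{\alpha^\vee}{y\la-\rho_A(y)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=A_w$ and $w\beta=\alpha_i$, so that $A'=A_{s_iw}$. By \eqref{eq:root}, formula \eqref{eq:wall} says that $S_i$ acts on $S_wp$ as $e_i^{\max}$. This holds if $\varphi_i(S_wp)=0$, and hence if $\pr{\alpha^\vee}{\la}>0$.

If $\pr{\alpha^\vee}{\la}=0$, write $w=w'v$ with $v\in W'$ and $A_{w'}\subset C$. Then $v\beta\in\Pi$, and $S_vp$ is killed by $e_{v\beta}$ or by $f_{v\beta}$. So $S_wp$ is killed by $e_i$ or by $f_i$. Since $\varphi_i-\ve_i=-\pr{\alpha^\vee}{\wt p}\le0$ on it, we get $\varphi_i=0$.
\end{proof}

Formula \eqref{eq:wall} is a Pitman transform; compare \cite{CKST} for the box-ball system.

\begin{lemma}\label{lem:loc}
There is a constant $L$ with the following properties. The operators $T^{\pm1},e_\beta,f_\beta$ keep the support of $p$ within distance $L|p|$ of the original one. If the gaps in $p=p_1\vee\dots\vee p_a$ exceed $L|p|$, then $T^{\pm1}$ acts on each $p_i$ separately, and $e_\beta,f_\beta$ act as on $p_1\ot\dots\ot p_a$.
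\end{lemma}

\begin{proof}
Every wall that meets the open chamber $C$ has $\pr{\alpha^\vee}{\la}\ge1$. For such a wall, the coefficient of $\alpha$ in \eqref{eq:wall} is $O(|p|)$. Outside the support it decreases at rate at least $1$ until it vanishes. So the crossing moves supports by $O(|p|)$ and acts separately on distant pieces. The reverse crossing is the mirror image.

The operator $T$ is a fixed finite product of such crossings. So are $e_\beta$ and $f_\beta$, apart from one ordinary Kashiwara operator, which ignores the background and obeys the tensor product rule.
\end{proof}

Call a state \emph{binary} if it takes only the values $\la$ and $s_r\la$, or equivalently if its weight is a multiple of $\alpha_r$. The mass of each cell is an integer, so a binary state is constant on cells. We read it as a configuration of empty boxes and balls. A tensor product of solitons is \emph{binary} if all its factors are blocks.

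\begin{lemma}\label{lem:bin}
On binary states, $T_k$ $(k\le\infty)$ is the box-ball evolution with carrier capacity $k$.
\end{lemma}

\begin{proof}
A generic segment from $A_1$ to $A_1+d\omega$ crosses exactly one wall parallel to $\alpha_r=0$, and there \eqref{eq:wall} is the box-ball rule. At the other walls $\alpha^\vee$ is nonnegative on both $\la$ and $s_r\la$. Then $g$ is nondecreasing and nothing changes.

For $k<\infty$, restrict $B_k\ot B\simeq B\ot B_k$ to the weights on the edge from $(k+1)\la$ to $(k+1)s_r\la$. We get the unique isomorphism $B(k)\ot B(1)\simeq B(1)\ot B(k)$ of $\mathfrak{sl}_2$-crystals, which is the carrier rule.
\end{proof}

\subsection{Reduction to the box-ball system}

\begin{proposition}\label{pr:red}
An extremal state with $J$-dominant weight is binary. Consequently every connected component of $\cP$ contains a binary state.
\end{proposition}

\begin{proof}
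Let $p$ be extremal with $J$-dominant weight, so that \eqref{eq:wall} holds at every wall. Let $N$ be a common denominator of the break points of the paths in $B$. The vectors $\rho_A(x)$, with $A$ arbitrary and $x\in N^{-1}\Z$, are bounded and lie in a lattice. Hence there are finitely many of them. They generate a polyhedral cone $K$, which is pointed because $\omega$ is positive on each nonzero generator. It suffices to show that $K\subset\R\alpha_r$.

Suppose that $\rho=\rho_A(x_0)$ spans an extreme ray of $K$ that is not parallel to $\alpha_r$. Since $\omega(\rho)>0$, it is parallel to none of $\alpha_1,\dots,\alpha_n$. The linear forms that vanish on $\rho$ and are nonnegative on $K$ have nonempty interior in $\rho^\perp$. Choose such a form $\xi$ with $\xi(\alpha_i)\ne0$ for $1\le i\le n$.

Follow the ray in direction $\xi$ from a generic point of $A$, and let $A^0=A,A^1,\dots$ be the alcoves it visits. By \eqref{eq:wall}, each crossing subtracts from $\rho_{A^s}(x)$ a nonnegative multiple of $\alpha$ if $\xi(\alpha)>0$, and adds one if $\xi(\alpha)<0$. Thus $\xi(\rho_{A^s}(x))$ strictly decreases whenever $\rho_{A^s}(x)$ changes.

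This number is nonnegative and has finitely many possible values. So $\rho_{A^s}(x)$ never changes for $x=x_0$, nor for $x$ to the left of the support of $p_A$. For the finitely many remaining $x\le x_0$ in $N^{-1}\Z$, it is eventually constant. Therefore, for large $s$, the restriction of $p_{A^s}$ to $(-\infty,x_0)$ does not depend on $s$.

The ray keeps crossing walls parallel to $\alpha_i=0$, for each $i\ge1$. At these crossings \eqref{eq:wall} forces $g$ to be nondecreasing on $(-\infty,x_0)$. All values of the restriction are thus dominant, and so they equal $\la$. This gives $\rho=0$, a contradiction.

For the last assertion, the mass is constant on a component, so only finitely many weights occur in it. By Appendix \ref{app:cr} it contains an extremal element, whose weight we can make $J$-dominant.
\end{proof}

Together with {\sc Proposition} \ref{pr:sym} and {\sc Lemma} \ref{lem:bin}, this shows that $T_k$ is defined on all states.

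\subsection{One soliton}

A binary state with $l$ balls that $T$ shifts by $l$ is a single block, by Appendix \ref{app:bbs}. Hence $\Sigma_l$ consists exactly of the states connected to a block of length $l$.

\begin{lemma}\label{lem:one}
Let $p\in\Sigma_l$.
\begin{enumerate}
\item On a large window, $p+d\delta\cdot1_{[x(p),\infty)}$ is the derivative of an LS path. The support of $p$ is an interval, on which the values of $p$ increase in dominance order.
\item If $e_\beta p\ne0$, then $x(e_\beta p)=x(p)-\kappa_\beta$.
\item $\cS_l$ is a direct product of simple $\g_c$-crystals. Consequently $\cS_{l_1}\ot\dots\ot\cS_{l_m}$ is connected, and its extremal elements are the $W'$-conjugates of $u_{l_1}\ot\dots\ot u_{l_m}$.
\item The number of $b\in\cS_l$ with $\|\wt b-\wt u_l\|\le D$ is bounded in terms of $D$, independently of $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1), (2). A block lifts to the LS path with directions $\la$, $s_r\la+d\delta$, $\la+d\delta$ and integer break points. Root operators preserve LS paths. On a large window, $S_w^{-1}e_iS_w$ leaves the first and last directions unchanged and adds $\beta$ to the endpoint. So every $p\in\Sigma_l$ lifts to an LS path with first direction $\la$ and last direction $\la+d\delta$.

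Along this path the coefficient of $\delta$ is nondecreasing and lies in $d\Z$, so it jumps exactly once. Since $\la$ is maximal in $W_0\la$, the jump occurs at the first break point, which is $x(p)$. All later steps add positive multiples of positive roots lying in $V$. This proves (1). Comparing the coefficients of $\delta$ in the endpoints gives (2).

(3). By (1), $\cS_l$ is finite. It is connected, and $u_l$ is its only element of weight $-l\alpha_r$. The operators of different $\g_c$ commute, so $\cS_l$ is an image of the product of the $\g_c$-components $\cS_{l,c}$ of $u_l$. This map is injective: if two elements have the same image, move one of them to the top and compare weights. Each $\cS_{l,c}$ is simple by {\sc Proposition} \ref{pr:red}. The assertion on tensor products follows from Appendix \ref{app:cr}.

(4). For a value $\nu\ne\la,s_r\la$, the vector $\la-\nu$ is a sum of simple roots that includes some $\alpha_j$, $j\in J$. So each such value is taken on an interval of length $O(D)$, with ends in $N^{-1}\Z$. The order of the values is fixed by (1), and the length for $s_r\la$ is then fixed by $l$.
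\end{proof}

\subsection{Distinct lengths}\label{ss:distinct}

Let $\bs=p_1\ot\dots\ot p_m$ be a tensor product of solitons whose lengths strictly decrease (for the sign $-$) or strictly increase (for the sign $+$). Put
\begin{equation}\label{eq:wave}
\Psi_\pm(\bs)=T^{\mp t}\bigl(T^{\pm t}p_1\vee\dots\vee T^{\pm t}p_m\bigr),\qquad t\gg0 .
\end{equation}
By {\sc Lemma} \ref{lem:loc}, this does not depend on $t$ and is an injective map commuting with all $e_\beta,f_\beta$. On binary data it is the map $\psi_\pm$ of Appendix \ref{app:bbs}.

Take $l>k$. Every element of $\Sigma_l\ot\Sigma_k$ or $\Sigma_k\ot\Sigma_l$ is connected to a binary one. So $\Psi_-$ and $\Psi_+$ have the same image, and $\Psi_+^{-1}\Psi_-$ is an isomorphism $\Sigma_l\ot\Sigma_k\to\Sigma_k\ot\Sigma_l$. It commutes with the shift of either soliton and preserves $x_1+x_2$. Indeed, both properties hold on binary data and are preserved by the crystal operators. The isomorphism therefore induces $R$, and it has the form \eqref{eq:R} for some function $\Delta$ with $\Delta(u_l\ot u_k)=2k$.

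Now apply {\sc Lemma} \ref{lem:one}(2). The operator $e_\beta$ changes $\Delta$ by $\kappa_\beta$ if it acts on the left factor on both sides of \eqref{eq:R}. The change is $-\kappa_\beta$ if it acts on the right factor on both sides, and $0$ otherwise. This is the recursion that defines the energy functions, so $\Delta$ is given by \eqref{eq:Delta}.

\subsection{Equal lengths}

Solitons of equal length never separate, so \eqref{eq:wave} is not available. We shall magnify them and perturb their lengths. For binary data, \eqref{eq:adm} reads $x_{i+1}-x_i\ge2l_i$. Fix a sign and omit it from the notation.

\begin{lemma}\label{lem:scale}
Let $\bs\in\cD$ be binary, and let $F$ be a word in the $e_\beta,f_\beta$.
\begin{enumerate}
\item $F\psi(\bs)\ne0$ if and only if $F\bs\ne0$.
\item If $F\bs$ is binary and lies in $\cD$, then $F\psi(\bs)=\psi(F\bs)$.
\end{enumerate}
\end{lemma}

\begin{proof}
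After applying a power of $T$, we may assume that $\bs$, and in (2) also $F\bs$, satisfies
\begin{equation}\label{eq:sep}
x_{i+1}-x_i\ge l_i+l_{i+1}\quad\text{for all }i .
\end{equation}
For a large integer $M$, let $\bs^M$ be the binary datum with positions $Mx_i+i\lfloor\sqrt M\rfloor$. Its lengths are $Ml_i-i$ for the sign $-$ and $Ml_i+i$ for the sign $+$. They are distinct, and $\bs^M$ satisfies \eqref{eq:sep}.

Say that states $p^M$ \emph{approximate} $p$ with error $\eta$ if
\[
\sup_x\|\rho_{p^M}(x)-M\rho_p(x/M)\|=O(\eta)\qquad(M\to\infty),
\]
where $\eta$ is $1$ or $\sqrt M$. The formulas \eqref{eq:root}, and \eqref{eq:wall} and its inverse, are Lipschitz for the supremum norm and commute with dilations. Hence $\ve_\beta(p^M)=M\ve_\beta(p)+O(\eta)$. Moreover $e_\beta^{Mc+O(1)}p^M$ approximates $e_\beta^cp$ with the same error, whenever both are nonzero. The analogous statements hold for $\varphi_\beta$, $f_\beta$ and $S_\beta$.

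For tensor products of solitons, we use approximation factor by factor with error $1$, after undoing the shifts by $i\lfloor\sqrt M\rfloor$. The same statements hold there, because the tensor product rule is piecewise linear and homogeneous.

The data $\bs^M$ approximate $\bs$. By (B2), $\psi(\bs^M)$ approximates $\psi(\bs)$ with error $\sqrt M$. Form $F_M$ from $F$ by replacing each $e_\beta$ with $e_\beta^{\min(M,\ve_\beta)}$ and each $f_\beta$ with $f_\beta^{\min(M,\varphi_\beta)}$. By Section \ref{ss:distinct}, the exponents are the same on $\bs^M$ and on $\psi(\bs^M)$.

We argue by induction on the length of $F$. As long as $F\bs\neq0$, we find that $F_M\bs^M$ approximates $F\bs$ and that $F_M\psi(\bs^M)$ approximates $F\psi(\bs)$. Letting $M\to\infty$ shows that $F\bs$ and $F\psi(\bs)$ have the same $\ve_\beta$ and $\varphi_\beta$. So the next letter kills both or neither, and in the latter case its exponent is $M+O(1)$. This proves (1).

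In case (2), the weight $\mu_M$ of $F_M\bs^M$ differs from that of $\bs^M$ by $O(1)$. Consider the tensor product of the crystals $\cS_l$ for the lengths of $\bs^M$. Let $Z_M$ be the set of its elements $b$ such that the $J$-dominant conjugate of $\wt b$ is at least $\mu_M$ in dominance order. By {\sc Lemma} \ref{lem:one}(4), the size of $Z_M$ is bounded independently of $M$.

The set $Z_M$ is stable under the climbing moves of Appendix \ref{app:cr}. By {\sc Lemma} \ref{lem:one}(3), there is thus a word in the $S_\beta$ and $e_\beta$, of length at most $|Z_M|$, that takes $F_M\bs^M$ to a binary element. Passing to a subsequence, we may assume that this word $G$ does not depend on $M$.

Delete the letters $e_\beta$ from $G$ to obtain $S_v$ with $v\in W'$. Then $GF_M\bs^M$ approximates $S_vF\bs$, so $v$ fixes the weight of $F\bs$, which is a multiple of $\alpha_r$. Therefore $\bt^M=S_v^{-1}GF_M\bs^M$ is binary and approximates $F\bs$. Its positions are $Mx'_i+i\lfloor\sqrt M\rfloor+O(1)$, where the $x_i'$ are the positions of $F\bs$. So $\bt^M$ satisfies \eqref{eq:sep} for large $M$, and $\psi(\bt^M)$ approximates $\psi(F\bs)$.

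On the other hand, Section \ref{ss:distinct} gives $\psi(\bt^M)=S_v^{-1}GF_M\psi(\bs^M)$, and this approximates $S_v^{-1}S_vF\psi(\bs)=F\psi(\bs)$. Both errors are $o(M)$, so (2) follows.
\end{proof}

We can now construct $\Delta$ on $\cS_l\ot\cS_l$. Let $F$ be a word that fixes $u_l\ot u_l$. It shifts the two blocks by integers $a_1$ and $a_2$. Modulo shifts, the binary states with mass $2l$ and $Tp=z^lp$ are parametrized by the distance $y=x_2-x_1\ge2l$. By {\sc Lemma} \ref{lem:scale}(1), $F$ and its inverse word are defined on all of them. They preserve the weight and commute with $T$, so $F$ permutes this set.

For large $y$ the permutation is $y\mapsto y+a_2-a_1$, by {\sc Lemma} \ref{lem:loc}. A permutation of a half-line of integers can have this form only if $a_1=a_2$. Hence there is a unique function $\Delta$ with $\Delta(u_l\ot u_l)=2l$ such that
\begin{equation}\label{eq:inv}
x_2-x_1-\Delta(b_1\ot b_2)\quad\text{is invariant under all }e_\beta,f_\beta .
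\end{equation}
By {\sc Lemma} \ref{lem:one}(2), this is the energy recursion for $R=\mathrm{id}$. So \eqref{eq:Delta} holds again.

\begin{proof}[Proof of {\sc Theorem} \ref{th:main}]
By \eqref{eq:inv}, $\cD_\pm$ is stable under the crystal operators. By {\sc Lemma} \ref{lem:one}(3), each of its elements has the form $F\bs$ with $\bs\in\cD_\pm$ binary. Define $\Psi_\pm(F\bs)=F\psi_\pm(\bs)$. By {\sc Lemma} \ref{lem:scale}, this is well defined and commutes with all $e_\beta,f_\beta$. It is surjective by {\sc Proposition} \ref{pr:red}.

Suppose that two data have the same image. Apply a word that makes the first one binary. The second then has weight in $\Z\alpha_r$, so it is binary too. Since $\psi_\pm$ is injective, the two are equal.

Assertions (1) and (3), and the assertion on a single soliton, are equalities of crystal morphisms. They hold on binary data by {\sc Lemma} \ref{lem:bin} and Appendix \ref{app:bbs}, so they hold everywhere.

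For (2), write $\bs=F\bs^0$ with $\bs^0$ binary and with the length of $F$ bounded in terms of the $l_i$. The gaps of $\bs^0$ at the cuts are still large, so the assertion holds for $\bs^0$ by (B2). {\sc Lemma} \ref{lem:loc} carries it along $F$.
\end{proof}

\section{Proof of Theorem \ref{th:KR}}\label{sec:KR}

The product decomposition is {\sc Lemma} \ref{lem:one}(3). We say that $(\g,r)$ is of \emph{Type I} if $\g$ is untwisted and $\alpha_r$ is long, or if $\g\ne A^{(2)}_{2n}$ is twisted and $\alpha_r$ is short. This includes all simply laced cases. The remaining pairs are of \emph{Type II}.

\subsection{Type I}\label{ss:I}

Here $d=1$. In the LS path of {\sc Lemma} \ref{lem:one}(1), the first reflection adds $c(k\delta-\alpha)$ to $\la$, where $c=\pr{\alpha^\vee}{\la}$ and $ck=1$. Thus $c=k=1$, and $x(p)\in\Z$. If $\g$ is twisted, $k=1$ forces $\alpha$ to be short. In all cases $\omega(\alpha)=|\alpha|^2/|\alpha_r|^2\le1$. Hence $\omega(\la-p)=1$ on the support, which therefore has length $l$.

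Let $\nu\in W_0\la$ be $J$-dominant with $\omega(\la-\nu)=1$. Then $\pr{h_r}{\nu}<0$, so $s_r\nu=\la$. The values on the support thus lie in $W_Js_r\la$, and the chains between them use only roots in the span of $J$. So the support carries an LS path of shape $ls_r\la$ for the Levi subalgebra $J$. These paths form an irreducible crystal. Therefore $\cS_{l,c}\simeq B(s\varpi_j)$ as a $J_c$-crystal, where $s=-l\pr{h_j}{\alpha_r}$.

The diagrams show that $j$ is conjugate to the affine node of $\g_c$ under a diagram automorphism. The cases are a minuscule node in types $A,D,E$; node $1$ of $B^{(1)}_m$ or $A^{(2)}_{2m-1}$; and node $3$ of $C^{(1)}_3$ or $D^{(2)}_4$. For such nodes, $B^{j,s}$ exists and is classically isomorphic to $B(s\varpi_j)$ \cite{KMN}; see also \cite{JaS}.

We compare the affine arrows by the method of \cite{JoS}. Let $J'\subset J_c$ consist of the nodes not adjacent to the affine node. In each of the cases listed, $B(s\varpi_j)$ is multiplicity free for the Levi subalgebra $J'$, taken with the full Cartan subalgebra \cite{St}. The regular crystals $\cS_{l,c}$ and $B^{j,s}$ have the same character. So there is a weight-preserving isomorphism between them for $J_c$, and another for $J'$ together with the affine node. Both are isomorphisms for $J'$, so they coincide. This proves $\cS_{l,c}\simeq B^{j,s}$.

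\subsection{Type II}

We use the standard foldings of $A^{(1)}_{2n-1}$, $D^{(1)}_{n+1}$, $E^{(1)}_6$ and $D^{(1)}_4$; see \cite{OSS}. Let $\hat\g$ be the simply laced algebra that folds to $\g$. The pair is of Type II exactly when $r$ comes from an orbit $O$ of two or three nodes. These nodes are pairwise nonadjacent.

Put $\gamma_\beta=|O|$ if $\beta$ has maximal length and $\g$ is untwisted or $A^{(2)}_{2n}$. Put $\gamma_\beta=1$ otherwise. Consider the linear map $\iota:\alpha_i\mapsto\gamma_{\alpha_i}\sum_{i'}\hat\alpha_{i'}$, with $i'$ running over the orbit above $i$. It sends $\la$ to $\hat\la=\sum_{a\in O}\hat\varpi_a$. By \eqref{eq:root}, on paths it turns $f_i$ into $\prod f_{i'}^{\gamma_{\alpha_i}}$ and $S_i$ into $\prod S_{i'}$.

Form states for $\hat\g$ from LS paths of shape $\hat\la$, with background $\hat\la$. The construction of $e_\beta,f_\beta$, and the proofs of independence, regularity and {\sc Lemma} \ref{lem:loc}, apply unchanged. They give a crystal for the algebra $\hat\g'$ of roots orthogonal to $\hat\la$. It commutes with the translations $T^{(a)}$ by the fundamental coweights, $a\in O$. The map $\iota$ turns $f_\beta$ into the \emph{folded operator} $\prod f_{\beta'}^{\gamma_\beta}$, where $\beta'$ runs over the simple roots of $\hat\g'$ above $\beta$.

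Let $\Sigma^a_l$ be the set of states connected to a block of length $l$ with value $s_a\hat\la$, and let $\cS^a_l$ be its quotient by shifts. The proofs of {\sc Lemma} \ref{lem:one}(1) and of Section \ref{ss:I} apply to it. Indeed, $\pr{\alpha^\vee}{\hat\la}=1$ says that $\alpha$ contains just one node of $O$, with coefficient $1$, and the weight shows that this node is $a$. So $\cS_l^a$ is the direct product of the crystals $B^{j',l}$ over the neighbours $j'\ne0$ of $a$.

As in {\sc Lemma} \ref{lem:bin}, on states whose values are of the form $\hat\la-\sum_{a\in O'}\hat\alpha_a$ with $O'\subset O$, the operator $T^{(a)}$ moves only the balls of colour $a$. The image under $\iota$ of a block is a superposition of one block of each colour. A product of distinct powers of the $T^{(a)}$ separates them.

Use this product in place of $T$ in \eqref{eq:wave}. We obtain a map $\cS_l\to\bigotimes_{a\in O}\cS^a_l$ that sends top to top and turns crystal operators into folded ones. It is injective, because $\cS_l$ is connected and $u_l$ is determined by its weight. Thus $\cS_{l,c}$ is generated from the top of $\bigotimes_a\cS_l^a$ by the folded operators of $\g_c$. There are three possibilities for $J_c$.

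\smallskip
(i) \emph{$J_c$ is covered by disjoint copies of itself.} Each copy is adjacent to one $a\in O$, and $\gamma=1$. The folded operators act diagonally on the copies of $B^{j,l}$, and we get $B^{j,l}$.

\smallskip
(ii) \emph{$J_c$ is covered by a connected diagram that is folded nontrivially.} The first case is $\g_c=C^{(1)}_m,A^{(2)}_{2m},D^{(2)}_{m+1}$ with $m\ge2$, acting in $B^{1,l}\ot B^{2m-1,l}$ of type $A^{(1)}_{2m-1}$. The second is $\g_c=B^{(1)}_3,A^{(2)}_5$, acting in $B^{3,l}\ot B^{4,l}$ of type $D^{(1)}_4$. These are the known virtual realizations of $B^{1,l}$ and $B^{3,l}$, respectively \cite[Section 2.4]{OSS}.

\smallskip
(iii) \emph{The nodes of $J_c$ are fixed by the folding.} Then $t=|O|$, and the ambient crystal is the $t$-th tensor power of a one-row crystal $B^{1,l}$ of type $A^{(1)}_m$. If $\g\ne A^{(2)}_{2n}$ is twisted, then $\gamma=1$ and we get the whole tensor power.

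If $\g=A^{(2)}_{2n}$, then $\g_c=A^{(2)}_2$, and the folded operators are $f_0$ and $f_1^2$. The coordinates $(x,\bar x)=(\varphi_1,\ve_1)/2$ identify $B^{1,l}\ot B^{1,l}$ with the pairs in $\frac12\Z_{\ge0}$ whose sum lies in $\{0,\dots,l\}$. The operator $f_1^2$ gives $(x-1,\bar x+1)$. The operator $f_0$ gives $(x+1,\bar x)$ if $x\ge\bar x$, and $(x,\bar x-1)$ otherwise. On the integer pairs, this is the crystal $B^{1,l}$ of \cite{KKM}.

If $\g$ is untwisted, the folded operators are the $f_i^t$. The following lemma then completes the proof, since its map is injective by the same connectedness argument as above.

\begin{lemma}
In type $A^{(1)}_m$, for $t=2,3$, there is a map
\[
\chi:\textstyle\bigotimes_{k=0}^{t-1}B^{1,\lfloor(l+k)/t\rfloor}\to(B^{1,l})^{\ot t}
\]
that sends top to top and satisfies $\chi e_i=e_i^t\chi$ and $\chi f_i=f_i^t\chi$ for all $i$.
\end{lemma}

\begin{proof}
Record a row by its vector of letter multiplicities. All factors except at most one have the same size. Using $R$, put the exceptional factor first. Let $b^1=b$, and obtain $b^{k+1}$ from $b^k$ by applying $R$ to the factors $k$ and $k+1$. Define $\chi(b)=b^1+\dots+b^t$, adding factor by factor.

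Fix $i$. The numbers $\ve_i+\varphi_i$ of the initial segments of a tensor are constant along an $i$-string. Together with the coordinates that $e_i$ does not touch, they determine the string. So it suffices to show that $\ve_i$ of each initial segment is additive in the sum defining $\chi(b)$. For the segment of length $k$ it equals $\max_{s\le k}\theta_s$, where
\[
\theta_s=\sum_{a\le s}\ve_i(b_a)-\sum_{a<s}\varphi_i(b_a)
\]
is linear in $b$. We therefore need a common maximizing index for $b^1,\dots,b^t$.

By \cite{NY}, the $k$-th step moves at most one letter between the factors $k$ and $k+1$, and the direction of motion is the same in both steps. The step changes at most one of $\theta_k,\theta_{k+1}$, by $1$, and preserves their maximum. So an entry that changes is at most the other one, both before and after the step. This settles $t=2$.

Let $t=3$. The two steps can only move $\theta_2$ in opposite directions, and the same holds for $\theta_2-\theta_1$. Hence $\theta_2-\theta_1$ takes at most two consecutive values, which settles $k=2$.

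For $k=3$, every entry that changes is bounded throughout by one that does not. The bounding entry is $\theta_2$ if $\theta_2$ never changes. It is $\theta_1$ if $\theta_2$ changes in the first step, and $\theta_3$ otherwise. So the largest unchanged entry is a common maximum.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $r=1$, and let $\g=\g_n$ be as in \cite{HKOTY}. Then $\g'=\g_{n-1}$ and $\cS_l\simeq B^{1,l}$. The states $\imath_l(b)$ of that paper have mass $l$ and velocity $l$, so by counting they exhaust $\cS_l$. The two labelings agree, because $B^{1,l}$ is classically multiplicity free.

One has $\kappa=\frac12$ for $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$, and $\kappa=1$ otherwise. The letter $\phi$ is the path with value $\la$ on the first half of a cell and $-\la$ on the second. This accounts for the doubled phase in \cite{HKOTY} and for its correction at a leading $\phi$. The scattering rule of that paper is the case of {\sc Theorem} \ref{th:main} with two distinct lengths.
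\end{example}

\begin{example}
Let $\g=D^{(1)}_5$ and $r=1$. We have $\Delta(2\ot\bar2)=0$, and the letter $\bar1$ in the cell $x$ is the bound state $2[x]\ot\bar2[x]$. Let the soliton $22$ run into it. Two applications of \eqref{eq:R}, with $\Delta=2$ and then $\Delta=0$, give
\[
22[0]\ot2[4]\ot\bar2[4]\ \mapsto\ 2[2]\ot22[2]\ot\bar2[4]\ \mapsto\ 2[2]\ot2[4]\ot\bar22[2].
\]
So the collision breaks up the letter $\bar1$. On the cells $0,\dots,11$ the evolution is
\[
\begin{array}{r|cccccccccccc}
t=0&2&2&1&1&\bar1&1&1&1&1&1&1&1\\
1&1&1&2&2&1&\bar1&1&1&1&1&1&1\\
2&1&1&1&1&2&1&\bar1&2&1&1&1&1\\
3&1&1&1&1&1&2&1&2&\bar2&2&1&1\\
4&1&1&1&1&1&1&2&1&2&1&\bar2&2
\end{array}
\]
\end{example}

\begin{example}
Let $\g=E^{(1)}_8$, and let $r$ be the trivalent node. Then $\g'=A^{(1)}_1\times A^{(1)}_2\times A^{(1)}_4$, and a soliton of length $l$ is a triple of one-row tableaux of length $l$. Solitons of lengths $l>k$ scatter by three combinatorial $R$'s of type $A$. Each $H_c$ ranges from $-k$ to $0$, so the phase shift takes every integer value from $-k$ to $2k$.
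\end{example}

\section{Discussion}\label{sec:disc}

We excluded the node $n$ of $A^{(2)}_{2n}$ because its rank one subsystem is $A^{(2)}_2$ rather than $A^{(1)}_1$. A binary state can then change value in the middle of a cell, and {\sc Lemma} \ref{lem:bin} fails as stated. We have not carried out the changes that this case requires. Nor have we treated inhomogeneous lattices $\bigotimes_jB^{r,m_j}$, for which \cite{HKOTY} finds an extra phase shift when $r=1$. Our proof of {\sc Proposition} \ref{pr:red} uses the path model of $B^{r,1}$.

The automaton $(\cP,T)$ and the crystals $\cS_l$ are defined by the root system alone. Thus {\sc Theorem} \ref{th:KR} also gives a single path model, affine arrows included, for all the KR crystals that occur in it.

\appendix

\section{Crystals and paths}\label{app:cr}

We use Kashiwara's tensor product rule: $e_i$ acts on the left factor of $b\ot b'$ exactly when $\varphi_i(b)\ge\ve_i(b')$. Given an isomorphism $R$ exchanging two factors, an \emph{energy function} $H$ is constant along classical arrows. Under $e_0$ it changes by $+1$ if $e_0$ acts on the left factor both before and after $R$, by $-1$ if it acts on the right factor both times, and by $0$ otherwise.

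A crystal is \emph{regular} if its restriction to each subdiagram of finite type is the crystal of an integrable module. The reflections $S_i$ of the $i$-strings then define an action of the Weyl group \cite{Ka}. An element is \emph{extremal} if each of its conjugates is killed, for every $i$, by $e_i$ or by $f_i$. A finite regular affine crystal is \emph{simple} if its extremal elements form one orbit and each of them is the only element of its weight. Simple crystals are connected, and their tensor products are simple \cite{AK}.

In a regular crystal of level zero, a \emph{climbing move} is an $S_i$, or an $e_i$ applied to an element $b$ with $\pr{h_i}{\wt b}\ge0$. A move of the second kind increases the norm of the weight and enlarges the convex hull of its orbit. Such a move is available at some conjugate of any nonextremal element. So, if a component has finitely many weights, climbing moves lead from each of its elements to an extremal one.

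Let $\pi$ be a path on a window $[a,b]$. Put $h=\pr{h_i}{\pi}$ and $m=\min h$. For concatenations of LS paths, Littelmann's root operators \cite{Li} are given by $\ve_i=h(a)-m$, $\varphi_i=h(b)-m$ and
\begin{equation}\label{eq:root}
\begin{aligned}
(e_i^c\pi)(x)&=\pi(x)+\max\Bigl(0,\;c+m-\min_{y\le x}h(y)\Bigr)\alpha_i&&(0\le c\le\ve_i),\\
(f_i^c\pi)(x)&=\pi(x)-\min\Bigl(c,\;\min_{y\ge x}h(y)-m\Bigr)\alpha_i&&(0\le c\le\varphi_i).
\end{aligned}
\end{equation}
Concatenation corresponds to the tensor product.

An \emph{LS path} of shape $(b-a)\la$ has directions in $W\la$. At a break point $x$, the direction changes by a chain of reflections $\nu\mapsto s_\beta\nu=\nu+c\beta$. Here $\beta$ is a positive real root, $c>0$ and $xc\in\Z$, and no step can be replaced by a longer chain of reflections with $\beta>0$ and $c>0$. At an integer $x$, any such chain can be refined to one of this kind.

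Root operators preserve the LS paths of a given shape, and in finite type these paths form an irreducible crystal \cite{Li}. For $\la=\sum_{a\in O}\varpi_a$ of level zero, the LS paths of shape $\la$ modulo $\delta$ form the connected regular crystal $\bigotimes_{a\in O}B^{a,1}$ \cite{NS}.

\section{The box-ball system}\label{app:bbs}

We quote the following facts about the one-colour box-ball system and its evolutions $T_k$, $k\le\infty$; see \cite{TS,FOY,KOSTY} and the review \cite{IKT}. A binary element of $\cD_\pm$ is a monotone list of lengths $l_i$ with positions $x_i\in\Z$, such that $x_{i+1}-x_i\ge2l_i$ whenever $l_i=l_{i+1}$.
\begin{itemize}
\item[(B1)] There are bijections $\psi_\pm$ from these lists to the finite configurations of balls. Under them, $T_k$ adds $\min(k,l_i)$ to $x_i$.
\item[(B2)] If $x_{i+1}-x_i\ge l_i+l_{i+1}$ for all $i$, then the image under $\psi_\pm$ is the union of the blocks $[x_i,x_i+l_i)$.
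\item[(B3)] The map $\psi_+^{-1}\psi_-$ sorts the solitons by length and keeps the order of those of equal length. Each pair with lengths $l>k$ contributes $+2k$ to the position of the longer one and $-2k$ to that of the shorter one.
\end{itemize}

\end{document}
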